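\documentclass[11pt, oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Generic Volume Rigidity in Spherical and Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

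\begin{abstract}
Place $n$ points in the spherical or hyperbolic space of dimension $d\geq 3$, and prescribe the volumes of an arbitrary family of simplices spanned by them, of any dimensions other than $2$. We determine the number of independent constraints for almost every position of the points. If no simplex is $d$-dimensional, the framework is rigid exactly when one can select an edge in each simplex so as to obtain a generically rigid graph in $\R^d$. A characterization of this kind was conjectured for the Euclidean space by Lew, Nevo, Peled and Raz. When $d$-simplices are present, the answer is a minimum formula involving the simplicial boundary operator. We also prove that the dihedral angles and the edge lengths of almost every realization of a simplicial $(d-1)$-cycle locally determine each other. The proofs combine the Schl\"afli formula with Ax's theorem on functional transcendence.
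\end{abstract}

\section{Introduction}

\subsection{Main results and motivations}

Let $M^d$, $d\geq 3$, be the unit sphere in $\R^{d+1}$ or the hyperboloid model of the hyperbolic space in $\R^{d,1}$, with curvature $\kappa=1$ or $-1$. A configuration $p=(p_1,\dots,p_n)$ in $M^d$ is in \emph{general position} if any $d+1$ or fewer of the vectors $p_i$ are linearly independent. A \emph{$k$-simplex}, $1\leq k\leq d$, is a $(k+1)$-subset $\sigma$ of $[n]=\{1,\dots,n\}$, and $V_\sigma(p)$ is the $k$-dimensional volume of the convex hull of the corresponding points. The $1$-simplices are called edges.

A set $H$ of simplices together with a configuration $p$ is a \emph{framework}. It is \emph{rigid} if every configuration $q$ close to $p$ with $V_\sigma(q)=V_\sigma(p)$ for all $\sigma\in H$ is congruent to $p$. When $H$ consists of edges, this is the usual rigidity of bars and joints.

Zhang \cite{Zh} studied volume constraints in spaces of constant curvature. He showed that each $(k+1)$-stress on a complex gives a linear relation among the differentials $dV_\sigma$ of its $k$-faces. He used this to prove that certain constrained motions of a degenerate simplex preserve all these volumes, and he asked whether such motions are rigid. Behind his work lies the following general problem.

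\begin{question}
\label{question_main}
How many of the differentials $dV_\sigma$, $\sigma\in H$, are linearly independent? In particular, which sets $H$ give rigid frameworks?
\end{question}

We answer Question \ref{question_main} for almost all $p$ and for every $H$ that has no $2$-simplex as a member, by reducing it to the case of bars. The method does not cover area constraints; see Section \ref{section_questions}.

Write $\rho(H,p)$ for the rank of $(dV_\sigma)_{\sigma\in H}$ at $p$. Call a configuration in general position \emph{regular} if, for every $H$, this rank is constant in a neighborhood of it. Since volumes are analytic, the regular configurations form an open dense set of full measure.

For a set $F$ of edges, let $r_d(F)$ be its rank in the generic rigidity matroid of $\R^d$, that is, the generic rank of the differentials of its Euclidean edge lengths. First-order rigidity of bars is the same in the three geometries \cite{SW}, so $\rho(F,p)=r_d(F)$ for regular $p$. By the constant rank theorem, a framework $(H,p)$ with $p$ regular is rigid if and only if $\rho(H,p)=r_d(K_n)$. For $n\geq d$ this number is $dn-\binom{d+1}{2}$.

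\begin{theorem}
\emph{(Main Theorem 1)}
\label{theorem_selection}
Let $p$ be regular, and suppose that every simplex of $H$ has dimension $1$ or dimension between $3$ and $d-1$. Then $\rho(H,p)$ is the largest $m$ for which there are distinct simplices $\sigma_1,\dots,\sigma_m\in H$ and edges $e_j\subset\sigma_j$ with $r_d(\{e_1,\dots,e_m\})=m$.

In particular, $(H,p)$ is rigid if and only if one can select an edge in each simplex of $H$ so that the resulting graph on $[n]$ is generically rigid in $\R^d$.
\end{theorem}

So a volume constraint is worth exactly one bar, placed in its simplex as favorably as possible. Curvature is essential here, since the same statement is false in $\R^4$ (Example \ref{example_euclidean}).

The volumes of $d$-simplices satisfy additional relations, because a $d$-cycle in $M^d$ has locally constant signed volume. To account for them we need a definition.

\begin{definition}
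Let $F$ be a set of edges. A simplex is \emph{$F$-complete} if all its edges belong to $F$. Let $\partial_F$ be the submatrix of the rational simplicial boundary matrix whose columns are the $d$-simplices of $H$ and whose rows are the $(d-1)$-simplices on $[n]$ that are not $F$-complete. Put
\[
h(H,F):=\#\{\sigma\in H:\ \dim\sigma<d,\ \sigma\text{ is not $F$-complete}\}+\rank\partial_F .
\]
\end{definition}

\begin{theorem}
\emph{(Main Theorem 2)}
\label{theorem_rank}
Let $p$ be regular, and let $H$ be any set of simplices of dimensions other than $2$. Then
\begin{equation}
\label{equation_rank}
\rho(H,p)=\min_F\,\bigl(r_d(F)+h(H,F)\bigr),
\end{equation}
where $F$ runs over all sets of edges on $[n]$.
\end{theorem}

For example, the volumes of all $d$-simplices on $n\geq d+1$ points give a rigid framework at regular $p$ exactly when $n\geq d+4$ (Corollary \ref{corollary_complete}). In $\R^d$ they never do, because of volume preserving affine maps. Another consequence is that, at regular configurations and for $3\leq k\leq d-1$, the volume inequalities attached to any $(k+1)$-stress fix the shape of each stressed face (Corollary \ref{corollary_tensegrity}). This is the generic form, for all simplicial complexes, of the improvement asked for in \cite{Zh}.

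The treatment of $d$-simplices rests on a result about polyhedra. Orient each $d$-simplex so that the determinant of its vertices is positive, and let $c=\sum c_\sigma\sigma$ be a $d$-chain with rational coefficients. For a $(d-2)$-simplex $\tau$ put
\[
\Theta_\tau(c):=\sum_{\sigma\supset\tau}c_\sigma\,\theta_{\sigma,\tau},
\]
where $\theta_{\sigma,\tau}$ is the dihedral angle of $\sigma$ at $\tau$. If $c$ triangulates a polyhedron and $\tau$ lies on the boundary, this is the dihedral angle of the polyhedron at $\tau$. In general the cycle $\partial c$ may have any topology and any self-intersections.

\begin{theorem}
\emph{(Main Theorem 3)}
\label{theorem_angles}
Let $E$ be the set of edges of the $(d-1)$-simplices in the support of $\partial c$. At almost every configuration, the forms $d\Theta_\tau(c)$ and the forms $dV_e$, $e\in E$, span the same space.
\end{theorem}

\subsection{Strategy overview}

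The Schl\"afli formula writes $dV_\sigma$ as a combination of the differentials of the dihedral angles of $\sigma$, with volumes of faces as coefficients. These coefficients turn out to be algebraically independent over the algebraic functions of $p$ (Lemma \ref{lemma_independence}). For the purpose of computing a rank they can therefore be replaced by indeterminate \emph{constants}.

Dihedral angles are logarithms of algebraic functions. Ax's theorem then bounds the rank from below in terms of the rational combinations of angles that the constraints fix (Lemma \ref{lemma_ax}). Changing the signs of the square roots of Gram determinants separates these combinations into individual angles, or into the total angles $\Theta_\tau$. Finally, fixed angles give fixed edge lengths, and these edges form a set $F$ attaining the minimum in (\ref{equation_rank}).

\subsection{Historical works}

Most earlier work on volume constraints concerns the Euclidean space. Lee \cite{Lee} introduced higher stresses. Mohar and Rivin \cite{MR} proved that the volumes of the codimension $2$ faces of a simplex are algebraically independent. Constraints on $d$-simplices in $\R^d$ were studied by Borcea and Streinu \cite{BS} and by Bulavka, Nevo and Peled \cite{BNP}. For $2\leq k\leq d-1$, Lew, Nevo, Peled and Raz \cite{LNPR} determined the rank of the family of all $k$-simplices. For general families they conjectured a characterization in terms of the rigidity of the $1$-skeleton and a Hall condition on the incidences between edges and $k$-faces. The form of Theorem \ref{theorem_selection} comes from their conjecture. Skeleta of simplicial manifolds were treated by Cruickshank, Jackson and Tanigawa \cite{CJT}.

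One inclusion in Theorem \ref{theorem_angles}, that lengths determine angles, also follows from Fogelsanger's theorem on minimal cycles \cite{Fo}, which we do not use. The other inclusion is a generic version, without convexity, of Stoker's problem \cite{St}. For convex polyhedra in hyperbolic $3$-space the infinitesimal form of that problem was solved by Mazzeo and Montcouquiol \cite{MM}.

Treating dihedral angles as logarithms of algebraic functions, and reasoning with their rational combinations, is an idea found in the work of Gaifullin and Ignashchenko \cite{GI} on flexible polyhedra. A minimum formula over rational subspaces for a logarithmic map appears in the work of Draisma, Rau and Yuen \cite{DRY} on amoebas. Lemma \ref{lemma_ax} is in the same spirit, and is a direct consequence of Ax's theorem \cite{Ax}.

\section{The rank of volume constraints}

\subsection{Basic terminology}

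Put $g_{ij}=\kappa\,p_i\cdot p_j$, the cosine or hyperbolic cosine of the distance between $p_i$ and $p_j$. For $\sigma\subset[n]$ with $|\sigma|\leq d+1$, let
\[
D_\sigma=\det(g_{ij})_{i,j\in\sigma},\qquad \norm{\sigma}=|D_\sigma|^{1/2},
\]
the second notation being that of \cite{Zh}. Thus $\norm{\sigma}=1$ for $|\sigma|\leq1$, and $\norm{\sigma}=\pm\det(p_i)_{i\in\sigma}$ for $|\sigma|=d+1$.

Fix a small ball $U$ of configurations in general position, with $d$ of the linear coordinates of each point serving as coordinates on $U$. Let $\MM$ be the field of fractions of the ring of complex-valued real analytic functions on $U$. The rank of $(dV_\sigma)_{\sigma\in H}$ over $\MM$ equals $\rho(H,p)$ for each regular $p\in U$. From now on, ranks and spans of differential forms are taken over $\MM$ or another field containing their coefficients. Ranks, and membership in a span, do not depend on the choice of that field.

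Let $Q=\{y\in\CC^{d+1}:y\cdot y=\kappa\}$ and $X=Q^n$. The set $U$ is Zariski dense in the irreducible variety $X$, so $\CC(X)\subset\MM$. Define
\[
K:=\CC(X)\bigl(\norm{\sigma}:2\leq|\sigma|\leq d\bigr)\subset\MM .
\]
Its elements are algebraic functions of the coordinates, and it is closed under partial derivatives. The $1$-forms with coefficients in $K$ are the K\"ahler differentials of $K$ over $\CC$. An automorphism $\gamma$ of $K$ over $\CC$ acts on them by $\gamma(a\,db)=\gamma a\,d(\gamma b)$.

Let $I$ be the set of pairs $(\sigma,\tau)$, where $\sigma$ is a simplex and $\tau$ is obtained from it by deleting two vertices. If $\tau\ne\varnothing$, then $\theta_{\sigma,\tau}$ is the dihedral angle. For an edge $e$, set $\theta_{e,\varnothing}=V_e$ in the spherical case and $\theta_{e,\varnothing}=\ii V_e$ in the hyperbolic case. With $V_\tau=1$ for $|\tau|\leq1$, the Schl\"afli formula \cite{Mil} reads
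\begin{equation}
\label{equation_schlafli}
dV_\sigma=\lambda_k\sum_{\tau}V_\tau\,d\theta_{\sigma,\tau},\qquad k=\dim\sigma .
\end{equation}
Here $\lambda_k=\kappa/(k-1)$ for $k\geq2$, and $\lambda_1$ is $1$ or $-\ii$.

The dihedral angles and the edge lengths of a non-Euclidean simplex are analytic functions of each other. Indeed, the Gram matrices of its vertices and of its unit facet normals are mutually inverse up to diagonal normalization. Hence, for every simplex $\sigma$,
\begin{equation}
\label{equation_shape}
\spn\{d\theta_{\sigma,\tau}:(\sigma,\tau)\in I\}=\spn\{dV_e:e\text{ an edge of }\sigma\}.
\end{equation}
Both sides have dimension $\binom{|\sigma|}{2}$, so no $d\theta_{\sigma,\tau}$ is zero.

\subsection{Symmetries of dihedral angles}

\begin{lemma}
\label{lemma_galois}
For each $\sigma$ with $2\leq|\sigma|\leq d$ there is an automorphism $\gamma_\sigma$ of $K$ over $\CC(X)$ that negates $\norm{\sigma}$ and fixes every other $\norm{\tau}$. There is also an automorphism $\gamma_*$ of $K$ over $\CC$ that fixes all $g_{ij}$, fixes $\norm{\tau}$ for $|\tau|\leq d$, and negates $\norm{\tau}$ for $|\tau|=d+1$.
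\end{lemma}

\begin{proof}
For the first assertion it suffices, by Kummer theory, to show that no nonempty product of distinct $D_\sigma$ with $2\leq|\sigma|\leq d$ is a square in $\CC(X)$. The two geometries are isomorphic over $\CC$, so we may use the spherical one.

Suppose such a product is a square, and let $i$ be a vertex of one of its factors. Fix the points $p_j$, $j\neq i$, to be real, in general position, and sufficiently general that the product remains a square as a function of $p_i\in Q$. For $\sigma\ni i$, the function $D_\sigma$ is now a positive multiple of a quadratic form $q_\sigma(p_i)$, the squared distance to the linear span $W_\sigma$ of the other vertices of $\sigma$.

We have $1\leq\dim W_\sigma\leq d-1$, so $q_\sigma$ has rank at least $2$. It is therefore either irreducible or the product of two non-proportional conjugate linear forms. In both cases the real zero set of each irreducible factor is exactly $W_\sigma$. The spaces $W_\sigma$ are distinct and nonzero. So the product of the relevant $q_\sigma$ is square-free and coprime to $p_i\cdot p_i$. The map $Q\to\mathbb{P}^d\setminus\{y\cdot y=0\}$ is an unramified double cover, so this product has a simple zero along a hypersurface of $Q$. This is a contradiction.

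Now apply a linear reflection to all the points. This gives an automorphism of $\CC(X)$ which fixes all $g_{ij}$ and $D_\sigma$ and negates the determinants of $d+1$ vertices. By the first part, it extends to $K$ so as to fix the adjoined square roots.
\end{proof}

Let $\sigma=\tau\cup\{i,j\}$. Projecting $p_i$ and $p_j$ to the orthogonal complement of the span of $\tau$ gives
\begin{equation}
\label{equation_cot}
\cot\theta_{\sigma,\tau}=\epsilon\,\frac{\det(g_{ab})_{a\in\tau\cup\{i\},\,b\in\tau\cup\{j\}}}{\norm{\sigma}\,\norm{\tau}},
\end{equation}
where $\epsilon=\pm1$, except that $\epsilon=-\ii$ for a hyperbolic edge. Consequently
\[
z_{\sigma,\tau}:=\exp(2\ii\theta_{\sigma,\tau})=\frac{\cot\theta_{\sigma,\tau}+\ii}{\cot\theta_{\sigma,\tau}-\ii}
\]
lies in $K$, and $d\theta_{\sigma,\tau}$ has coefficients in $K$. Each automorphism in Lemma \ref{lemma_galois} multiplies $d\theta_{\sigma,\tau}$ by the sign by which it multiplies $\norm{\sigma}\norm{\tau}$. Those that negate $d\theta_{\sigma,\tau}$ are
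\[
\gamma_\sigma\ \text{ if }|\sigma|\leq3;\qquad
\gamma_\sigma,\ \gamma_\tau\ \text{ if }4\leq|\sigma|\leq d;\qquad
\gamma_*,\ \gamma_\tau\ \text{ if }|\sigma|=d+1 .
\]

\begin{definition}
Two elements of $I$ are in the same \emph{block} if they are negated by the same automorphisms. The blocks are therefore:
\begin{enumerate}
\item[(a)] the single pairs $(\sigma,\tau)$ with $\dim\sigma\ne2,d$;
\item[(b)] for each $2$-simplex, its three pairs;
\item[(c)] for each $(d-2)$-simplex $\tau$, all pairs $(\sigma,\tau)$.
\end{enumerate}
A subspace of $\Q^I$ \emph{splits} if it contains the restriction of each of its vectors to each block.
\end{definition}

For a vector $a$ indexed by $I$, write $a\cdot d\theta=\sum a_{\sigma,\tau}\,d\theta_{\sigma,\tau}$. The automorphisms act on $\Q^I$ by diagonal sign matrices, so that $\gamma(a\cdot d\theta)=(\gamma a)\cdot d\theta$. The blocks give their joint eigenspaces. Hence every subspace invariant under all of them splits.

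\subsection{A dimension inequality}

We use the following theorem.

\begin{theorem}
\emph{(Ax \cite[Theorem 3]{Ax})}
\label{theorem_ax}
Let $\Delta$ be a set of derivations of a field of characteristic $0$, with common field of constants $C$. Let $y_1,\dots,y_m$ and $z_1,\dots,z_m\neq0$ be elements of the field with $\delta y_j=\delta z_j/z_j$ for all $\delta\in\Delta$. If the $y_j$ are linearly independent over $\Q$ modulo $C$, then
\[
\trdeg_C C(y_1,\dots,y_m,z_1,\dots,z_m)\geq m+\rank(\delta y_j)_{\delta,j}.
\]
\end{theorem}

Introduce an indeterminate $x_\tau$ for each $\tau$ with $2\leq|\tau|\leq d-1$. We work with forms on $U$ whose coefficients lie in $\MM(x)$, and treat the indeterminates as constants, so that $dx_\tau=0$. For a subspace $S$ of the span of all $d\theta_{\sigma,\tau}$ over $\MM(x)$, define
\begin{align*}
C&=\{f\in\MM(x):df\in S\}, & R&=\{a\in\Q^I:a\cdot d\theta\in S\},\\
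N&=\{a\in C^I:a\cdot d\theta\in S\}, & b&=\dim\spn\{a\cdot d\theta:a\in R\}.
\end{align*}
Then $C$ is a field containing $\CC(x)$, and $N$ is a vector space over $C$ containing $R\otimes C$.

\begin{lemma}
\label{lemma_ax}
$\dim S\geq b+\dim_CN-\dim_\Q R$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of vector fields with coefficients in $\MM(x)$ that annihilate $S$. Its field of constants is $C$. Put $y=2\ii\theta$, so that $dy=dz/z$ for every index in $I$. Let $t$ be the dimension of the span of all $d\theta_{\sigma,\tau}$.

Choose $J\subset I$ whose coordinate vectors span a complement of $R$ in $\Q^I$. The $y_j$, $j\in J$, are linearly independent over $\Q$ modulo $C$, and every other component of $y$ is congruent modulo $C$ to a rational combination of them. So the matrix $(\delta y_j)_{\delta\in\Delta,\,j\in J}$ has rank $t-\dim S$, and Theorem \ref{theorem_ax} gives
\begin{equation}
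\label{equation_lower}
\trdeg_C C(y,z)\geq(|I|-\dim R)+(t-\dim S).
\end{equation}

We now bound the left side from above. For $a\in N$ we have $d(a\cdot y)=a\cdot dy+y\cdot da\in S$, so $a\cdot y\in C$. Therefore
\begin{equation}
\label{equation_upper_y}
\trdeg_C C(y)\leq|I|-\dim N .
\end{equation}
Next choose $b$ integer vectors $a\in R$ for which the forms $a\cdot d\theta$ are independent. The corresponding monomials $z^a$ lie in $C$. Adjoin $t-b$ components of $z$ so as to obtain $t$ elements of $K$ whose differentials span the differentials of all components of $z$. These are algebraic functions, so by the Jacobian criterion every component of $z$ is algebraic over the field they generate over $\CC$. Therefore
\begin{equation}
\label{equation_upper_z}
\trdeg_C C(z)\leq t-b .
\end{equation}
Adding (\ref{equation_upper_y}) and (\ref{equation_upper_z}) and comparing with (\ref{equation_lower}) proves the lemma.
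\end{proof}

\subsection{Proof of Theorem \ref{theorem_angles}}

Recall Cartan's lemma: if $\alpha_1,\dots,\alpha_m$ are independent $1$-forms and $\sum\alpha_j\wedge\beta_j=0$, then each $\beta_j$ lies in their span. Together with Lemma \ref{lemma_ax}, it gives a version for angles in which independence is not required.

\begin{lemma}
\label{lemma_cartan}
Let $A_\nu$ and $B_\nu$ be finitely many rational combinations of the $\theta_{\sigma,\tau}$, each involving a single block. Suppose that the blocks of the $B_\nu$ are pairwise distinct, and that
\[
\sum_\nu dA_\nu\wedge dB_\nu=0 .
\]
Then $dB_\nu$ lies in $S=\spn\{dA_\mu\}_\mu$ for every $\nu$ with $dA_\nu\ne0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma_ax} to this $S$. Here $b=\dim S$, so $N=R\otimes C$. The automorphisms of Lemma \ref{lemma_galois} send each $dA_\nu$ to $\pm dA_\nu$. They therefore preserve $R$, and $R$ splits.

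Let $dA_1,\dots,dA_m$ be a basis of $S$, and write $dA_\nu=\sum_ja_{\nu j}\,dA_j$. Differentiation gives $\sum_jda_{\nu j}\wedge dA_j=0$. By Cartan's lemma $da_{\nu j}\in S$, that is, $a_{\nu j}\in C$. The hypothesis becomes
\[
\sum_j dA_j\wedge\Bigl(\sum_\nu a_{\nu j}\,dB_\nu\Bigr)=0,
\]
so $\sum_\nu a_{\nu j}\,dB_\nu\in S$ for every $j$. The coefficient vector of this form lies in $N=R\otimes C$. Restricting it to the block of $B_\nu$ gives $a_{\nu j}\,dB_\nu\in S$. If $dA_\nu\neq0$, then some $a_{\nu j}$ is nonzero, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_angles}]
We prove that the two spans agree over $\MM$. They then agree pointwise outside a proper analytic subset of $U$. Write $\Theta_\tau=\Theta_\tau(c)$, and let $T$ be the set of $(d-2)$-faces of the simplices in the support of $\partial c$.

We first show that $d\Theta_\tau\neq0$ exactly when $\tau\in T$. Order the vertices of $\tau$. The orthogonal complement of their span is a Euclidean plane. For $j\notin\tau$, let $\varphi_j$ be the polar angle of the projection of $p_j$ to this plane, measured in a local orthonormal frame. With the appropriate orientation of the plane, every positively oriented $d$-simplex $\sigma=[i,j,\tau]$ satisfies $\theta_{\sigma,\tau}=\varphi_j-\varphi_i$ modulo $2\pi$. The terms of $\partial\sigma$ that contain $\tau$ are $[j,\tau]-[i,\tau]$. Hence
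\[
d\Theta_\tau=\sum_{j\notin\tau}(\partial c)_{[j,\tau]}\,d\varphi_j .
\]
Each $p_j$ can be rotated about $\tau$ while the other points stay fixed. So this form vanishes exactly when all its coefficients vanish, as claimed.

Now let $\pi$ be a set of $d-3$ vertices, and $\sigma\supset\pi$ a $d$-simplex. For $d\geq4$ the link of $\pi$ in $\sigma$ is a spherical tetrahedron. Its edge lengths are $\theta_{\tau,\pi}$ and its dihedral angles are $\theta_{\sigma,\tau}$, where $\tau$ runs over the six $(d-2)$-simplices between $\pi$ and $\sigma$. Differentiating its Schl\"afli formula gives
\[
\sum_{\pi\subset\tau\subset\sigma}d\theta_{\tau,\pi}\wedge d\theta_{\sigma,\tau}=0 .
\]
For $d=3$ we have $\pi=\varnothing$, and the same identity comes from the tetrahedron $\sigma$ itself. Multiplying by $c_\sigma$ and summing, we obtain
\[
\sum_{\tau\in T,\ \tau\supset\pi}d\theta_{\tau,\pi}\wedge d\Theta_\tau=0 .
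\]
All the $1$-forms in this sum are nonzero. For fixed $\pi$, the $\theta_{\tau,\pi}$ belong to pairwise distinct blocks, and so do the $\Theta_\tau$. Lemma \ref{lemma_cartan} thus applies in both directions, and shows that the two families of forms have the same span.

Letting $\pi$ vary and using (\ref{equation_shape}), we see that the forms $d\Theta_\tau$ span the same space as the forms $dV_e$ for the edges $e$ of members of $T$. Since $d\geq3$, these are exactly the edges in $E$.
\end{proof}

\subsection{Proofs of Theorems \ref{theorem_selection} and \ref{theorem_rank}}

We need one more lemma, whose proof is postponed to Section \ref{section_independence}.

\begin{lemma}
\label{lemma_independence}
The functions $V_\tau$, $2\leq|\tau|\leq d$, are algebraically independent over $K$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theorem_rank}]
Write $\rho=\rho(H,p)$. For a set $F$ of edges, let $Z_F\subset\Q^H$ consist of the vectors that vanish on the simplices of dimension less than $d$ that are not $F$-complete, and whose $d$-dimensional part lies in $\ker\partial_F$. The codimension of $Z_F$ is $h(H,F)$.

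\smallskip
\emph{The upper bound.}
Let $c\in Z_F$, and let $c'$ be its $d$-dimensional part. We claim that $\sum c_\sigma\,dV_\sigma$ lies in $\spn\{dV_e:e\in F\}$. The terms of dimension less than $d$ do, because the volume of a simplex is a function of its edge lengths. By (\ref{equation_schlafli}), the remaining terms add up to
\[
\lambda_d\sum_\tau V_\tau\,d\Theta_\tau(c').
\]
This lies in the same span by Theorem \ref{theorem_angles}, since $\partial c'$ is supported on $F$-complete simplices. The claim follows, and gives $\rho\leq r_d(F)+h(H,F)$ for every $F$.

\smallskip
\emph{The lower bound.}
For $\sigma\in H$ put
\[
\eta_\sigma=\sum_\tau x_\tau\,d\theta_{\sigma,\tau}=\xi_\sigma\cdot d\theta,\qquad \xi_\sigma\in\Q(x)^I,
\]
where $x_\varnothing=1$. No $\tau$ with $|\tau|=1$ occurs, because $H$ has no $2$-simplex. Let $S$ be the span of the $\eta_\sigma$, and let $C$, $R$, $N$ and $b$ be associated with it as before. By Lemma \ref{lemma_independence}, the substitution $x_\tau\mapsto V_\tau$ embeds the field $K(x)$ in $\MM$. By (\ref{equation_schlafli}), it takes $\eta_\sigma$ to a nonzero constant multiple of $dV_\sigma$. Hence $\dim S=\rho$.

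Extend each automorphism of Lemma \ref{lemma_galois} to $K(x)$ by letting it multiply $x_\tau$ by the same sign as $\norm{\tau}$. It then multiplies every term of $\eta_\sigma$ by the same sign as $\norm{\sigma}$, and so preserves the span of the $\eta_\sigma$ over $K(x)$. It follows that $R$ is invariant, and therefore splits.

Now choose
\begin{equation}
\label{equation_F}
F=\{e:dV_e\in S\}.
\end{equation}
For $e\in F$ the coordinate vector of $(e,\varnothing)$ belongs to $R$, so $b\geq r_d(F)$. Let $s$ be the rank of the linear map
\[
\Phi:\Q(x)^H\longrightarrow(\Q^I/R)\otimes\Q(x),\qquad c\longmapsto\sum_\sigma c_\sigma\xi_\sigma .
\]
Since $\Q(x)\subset C$, all $\xi_\sigma$ lie in $N$. Thus $\dim N-\dim R\geq s$, and Lemma \ref{lemma_ax} gives
\[
\rho\geq r_d(F)+s .
\]
It remains to prove that $\ker\Phi\subset Z_F\otimes\Q(x)$, for then $s\geq h(H,F)$.

Let $c\in\ker\Phi$. As $R$ splits, the restriction of $\sum c_\sigma\xi_\sigma$ to any block lies in $R\otimes\Q(x)$. Suppose first that $\dim\sigma<d$ and $c_\sigma\neq0$. Each pair $(\sigma,\tau)$ is a block by itself, with coefficient $c_\sigma x_\tau\neq0$. So $d\theta_{\sigma,\tau}\in S$ for all $\tau$, and $\sigma$ is $F$-complete by (\ref{equation_shape}).

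Consider next the block of type (c) belonging to a $(d-2)$-simplex $\tau$. The restriction to this block is $x_\tau(c_\sigma)_{\sigma\supset\tau}$, where $\sigma$ runs over the $d$-simplices and $c_\sigma=0$ for $\sigma\notin H$. After division by $x_\tau$, the conditions that these restrictions lie in $R\otimes\Q(x)$ form a system of linear equations with \emph{rational} coefficients for the $d$-dimensional part of $c$. That part is therefore a combination, over $\Q(x)$, of rational solutions $c'$.

For such a solution, $d\Theta_\tau(c')\in S$ for all $\tau$. By Theorem \ref{theorem_angles}, every edge of every simplex in the support of $\partial c'$ belongs to $F$. This says that $\partial_Fc'=0$. Hence $c\in Z_F\otimes\Q(x)$, which completes the proof.
\end{proof}

\begin{remark}
\label{remark_minimizer}
For $H$ without $2$-simplices the rank does not depend on the regular configuration, and we write it as $\rho(H)$. The substitution $x_\tau\mapsto V_\tau$ shows that the minimizing set (\ref{equation_F}) is
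\[
F(H)=\{e:\rho(H\cup\{e\})=\rho(H)\}.
\]
It consists of the edges whose lengths are locally determined by the volumes in $H$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theorem_selection}]
For $H'\subset H$, let $E(H')$ be the set of all edges of its simplices. As $H$ has no $d$-simplex, (\ref{equation_rank}) can be rewritten as
\[
\rho(H)=\min_{H'\subset H}\bigl(r_d(E(H'))+|H\setminus H'|\bigr).
\]
To pass between the two minima, take $F=E(H')$ in one direction, and take $H'$ to be the set of $F$-complete members of $H$ in the other. By the defect form of Rado's theorem \cite[Section 11.2]{Ox}, the right side is the largest size of a partial transversal of the edge sets of the simplices of $H$ that is independent for $r_d$. This is the first assertion. The second is the case $\rho(H)=r_d(K_n)$.
\end{proof}

\subsection{Proof of Lemma \ref{lemma_independence}}
\label{section_independence}

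We use the Kolchin--Ostrowski theorem \cite{Ko} in the following form. Let $L\subset\MM$ be a field that contains $\CC$ and is closed under partial derivatives. If finitely many elements of $\MM$ have all their partial derivatives in $L$ and are algebraically dependent over $L$, then a nontrivial linear combination of them with complex coefficients lies in $L$.

\begin{proof}[Proof of Lemma \ref{lemma_independence}]
Let $2\leq m\leq d$, and assume inductively that the $V_\tau$ with $2\leq|\tau|<m$ are algebraically independent over $K$. Let $L$ be the field they generate over $K$. By (\ref{equation_schlafli}), $L$ is closed under partial derivatives and contains the partial derivatives of every $V_\sigma$ with $|\sigma|=m$.

Suppose that these $V_\sigma$ are algebraically dependent over $L$. Then some combination $f=\sum_{|\sigma|=m}a_\sigma V_\sigma$ with complex coefficients lies in $L$, and we can fix $\sigma$ with $a_\sigma\neq0$. Extend $\gamma=\gamma_\sigma$ to $L$ so that it fixes the generators $V_\tau$. By (\ref{equation_schlafli}) and (\ref{equation_cot}), $\gamma$ negates $dV_\sigma$ and fixes $dV_\tau$ for every other $\tau$ with $|\tau|\leq m$. In particular it commutes with $d$ on $L$. Thus $w=(f-\gamma f)/(2a_\sigma)$ satisfies $\gamma w=-w$ and $dw=dV_\sigma$.

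We shall use the following observation twice. The formal derivative $\partial/\partial V_\pi$ commutes with $d$ on the subfield of $L$ generated over $K$ by the $V_\tau$ with $|\tau|\leq|\pi|+1$. The reason is that $V_\pi$ does not occur in the differential of any of these generators. This formal derivative also commutes with $\gamma$.

If $m\leq3$, then $dV_\sigma$ is a nonzero constant multiple of $du/u$, where $u=\prod_\tau z_{\sigma,\tau}$. If $m\geq4$, choose $\pi\subset\sigma$ with $|\pi|=m-2$ and replace $w$ by $\partial w/\partial V_\pi$. By the observation and (\ref{equation_schlafli}), the new $dw$ is a nonzero constant multiple of $du/u$, where $u=z_{\sigma,\pi}$. After rescaling, we have in both cases
\[
w\in L,\qquad\gamma w=-w,\qquad dw=du/u\neq0,\qquad u\in K .
\]

Suppose $w\notin K$. Among the generators on which $w$ depends, choose $V_\pi$ with $|\pi|$ largest. By the observation, $\partial w/\partial V_\pi$ has zero differential, so it is a complex number. It is also negated by $\gamma$, so it is zero. This contradicts the choice of $V_\pi$.

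Hence $w\in K$. But then $u$ is a constant multiple of $e^w$, and the exponential of a nonconstant algebraic function is not algebraic. This contradiction completes the induction.
\end{proof}

\section{Consequences of the rank formula}

\subsection{Tensegrity frameworks}

By \cite{Zh}, a $(k+1)$-stress $\omega$ on a complex gives a relation $\sum\omega_\sigma\,dV_\sigma=0$ among the volumes of its $k$-faces. The signs of $\omega$ prescribe which faces may only grow and which may only shrink. At a regular configuration these inequalities fix all the edge lengths of the stressed faces.

\begin{corollary}
\label{corollary_tensegrity}
Let $H$ be as in Theorem \ref{theorem_selection}. Suppose that $\sum_{\sigma\in H}\omega_\sigma\,dV_\sigma=0$ at a regular configuration $p$, where the $\omega_\sigma$ are nonzero real numbers. If $q$ is sufficiently close to $p$ and
\[
\omega_\sigma\bigl(V_\sigma(q)-V_\sigma(p)\bigr)\geq0\qquad\text{for all }\sigma\in H,
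\]
then every simplex of $H$ has the same edge lengths at $q$ as at $p$.
\end{corollary}

\begin{proof}
Let $F=F(H)$ be as in Remark \ref{remark_minimizer}. If some $\sigma\in H$ were not $F$-complete, then
\[
\rho(H\setminus\{\sigma\})\leq r_d(F)+h(H,F)-1=\rho(H)-1,
\]
contrary to $\omega_\sigma\ne0$. So for every edge $e$ of a simplex of $H$, the form $dV_e$ lies in the span of the $dV_\sigma$ at all configurations near $p$.

By the constant rank theorem, $V=(V_\sigma)_{\sigma\in H}$ maps a small neighborhood of $p$ onto a submanifold of $\R^H$, with connected fibers. The vector $\omega$ is normal to this submanifold at $V(p)$. For $y=V(q)-V(p)$ we therefore have
\[
\sum_\sigma|\omega_\sigma|\,|y_\sigma|=\omega\cdot y=O(|y|^2),
\]
which forces $y=0$ when $q$ is close to $p$. So $q$ lies in the fiber of $p$, and each $V_e$ as above is constant on that fiber.
\end{proof}

In particular, the frameworks $G_{d,k}$ and $G'_{d,k}$ of \cite{Zh} on $d+2$ points are rigid in $M^d$ for $3\leq k\leq d-1$ and almost all positions of the points.

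\subsection{Families of $d$-simplices}

\begin{corollary}
\label{corollary_complete}
Let $H$ be the set of all $d$-simplices on $n\geq d+1$ vertices. Then
\[
\rho(H)=\min\left\{\binom{n-1}{d},\ dn-\binom{d+1}{2}\right\}.
\]
For regular $p$, the framework $(H,p)$ is rigid if and only if $n\geq d+4$.
\end{corollary}

\begin{proof}
By Theorem \ref{theorem_rank}, $\rho$ is invariant under permutations of the vertices, and hence so is the minimizing set $F(H)$. This set is therefore empty or complete. The boundary matrix of all $d$-simplices has rank $\binom{n-1}{d}$, which gives the formula.

The first term of the minimum is the smaller one for $n=d+1,d+2,d+3$. For $n=d+4$ we have $\binom{d+3}{3}\geq d(d+7)/2$, and from then on the first term increases faster than the second.
\end{proof}

\subsection{Related questions and a counterexample}
\label{section_questions}

The upper bound in Theorem \ref{theorem_rank} was proved without any restriction on $H$. The lower bound excludes triangles because their three angles form a single block and enter (\ref{equation_schlafli}) with equal constant coefficients. The area of a triangle is itself, up to a constant factor, the logarithm of an algebraic function, and Ax's theorem gives no information about it. We leave the following open.

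\begin{question}
Does (\ref{equation_rank}) remain true for $d\geq3$ when $H$ contains $2$-simplices?
\end{question}

Our results also say nothing about configurations that are not regular. In particular, they do not decide whether \emph{every} non-Euclidean simplex is rigid under constraints on its codimension $2$ faces, a question recorded in \cite{Zh}.

Finally, the hypothesis $\kappa\neq0$ cannot be dropped.

\begin{example}
\label{example_euclidean}
Let $d=4$ and $m\geq9$. Take vertices $a,b,1,\dots,m$, and let $H$ consist of all tetrahedra $\{a,b,i,j\}$.

Start with the complete graph on $\{a,b,1,2\}$, and join each $i\geq3$ to $a$, $b$, $i-1$ and $i-2$. Each new vertex has four earlier neighbors, so the resulting graph is generically rigid in $\R^4$. It has $4m-2$ edges. Select its edge $ij$ in $\{a,b,i,j\}$, the edge $ai$ in $\{a,b,i,i+3\}$, the edge $bi$ in $\{a,b,i,i+4\}$, and the edge $ab$ in $\{a,b,1,m\}$, with indices taken modulo $m$. These tetrahedra are distinct. By Theorem \ref{theorem_selection}, the rank in $M^4$ is $4m-2$, and $(H,p)$ is rigid for every regular $p$.

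In $\R^4$, let $y_i\in\R^3$ be the projection of $p_i-p_a$ to the orthogonal complement of $p_b-p_a$, multiplied by $|p_b-p_a|^{1/2}$. The volume of $\{a,b,i,j\}$ is $|y_i\times y_j|/6$. The Euclidean rank is therefore at most $3m$, and almost every Euclidean realization of $H$ is flexible.
\end{example}

\end{document}
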